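\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\numberwithin{equation}{section}

\begin{document}

\title[Factorization in Bergman spaces]{The factorization problem for Bergman spaces with radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\om$ be an arbitrary radial weight on the unit disc and let $0<p,p_1,p_2<\infty$ satisfy $\frac1p=\frac1{p_1}+\frac1{p_2}$. We show that the factorization of weighted Bergman spaces
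$$
A^p_\om=A^{p_1}_\om\cdot A^{p_2}_\om
$$
holds if and only if $\int_r^1\om\le C\int_{\frac{1+r}2}^1\om$. For all other weights, including the exponential ones, a generic function in $A^p_\om$ is not a product. We also show that for every radial weight each function in $A^p_\om$ is a sum of two products. The decomposition does not depend on the weight, because it controls the integral means of the factors on all circles of radius at least $\frac12$ at once. As consequences we obtain Nehari's theorem for all radial weights, and the failure of factorization in Fock and Paley--Wiener spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a classical theorem of F.~Riesz, each function in the Hardy space $H^p$ of the unit disc $\D$ is the product of a function in $H^{p_1}$ and a function in $H^{p_2}$ whenever
\begin{equation}\label{eq:exponents}
\frac1p=\frac1{p_1}+\frac1{p_2}.
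\end{equation}
Horowitz~\cite{Hor} proved the same for the classical Bergman spaces, where Blaschke products are no longer available. Such factorizations move estimates from one exponent to another, and they are a standard tool in the study of Hankel forms, area operators and integration operators. This paper determines what happens for general radial weights.

A radial weight is a non-negative function $\om\in L^1([0,1))$, extended to $\D$ by $\om(z)=\om(|z|)$, such that $\widehat\om(r)=\int_r^1\om(s)\,ds>0$ for all $0\le r<1$. For $0<p<\infty$, an analytic function $f$ in $\D$ belongs to the Bergman space $A^p_\om$ if
$$
\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA=\int_0^1M_p^p(r,f)\,2r\om(r)\,dr<\infty.
$$
Here $dA=dx\,dy/\pi$, and $M_p(r,f)$, $0<p\le\infty$, is the $L^p$-mean of $f$ over the circle $|z|=r$. We write $\om\in\DD$ if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$ for all $0\le r<1$, and we put $X\cdot Y=\{gh:g\in X,\,h\in Y\}$. Under \eqref{eq:exponents}, H\"older's inequality gives $A^{p_1}_\om\cdot A^{p_2}_\om\subset A^p_\om$. Equality is known as strong factorization.

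Pel\'aez and R\"atty\"a~\cite[Theorem~3.1]{PRMem} established strong factorization for weights that are essentially constant on hyperbolic discs. Pel\'aez, R\"atty\"a and Sierra~\cite{PRS} described embeddings of $A^p_\om$ into tent spaces for $\om\in\DD$ by a method that avoids factorization, and they point out in \cite[Section~5.2]{PRS} that factorization was the reason for the regularity hypotheses in earlier results on integration operators. Korhonen and R\"atty\"a later removed these hypotheses from the factorization theorem itself \cite[Theorems~4 and~5]{KR}.

\begin{lettertheorem}\label{th:KR}
Let $\om\in\DD$ and let $0<p,p_1,p_2<\infty$ satisfy \eqref{eq:exponents}. Then $A^p_\om=A^{p_1}_\om\cdot A^{p_2}_\om$.
\end{lettertheorem}

Strong factorization fails in the unit ball of $\C^n$, $n\ge2$, because zero varieties need not split~\cite{Gowda}. In the disc the zeros may be distributed freely between the two factors, and we are not aware of any earlier example of a radial weight for which factorization fails. Our first result says that it fails for every weight not covered by Theorem~\ref{th:KR}.

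\begin{theorem}\label{th:strong}
Let $\om$ be a radial weight and let $0<p,p_1,p_2<\infty$ satisfy \eqref{eq:exponents}. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $A^p_\om=A^{p_1}_\om\cdot A^{p_2}_\om$;
\item[\rm(ii)] $A^{p_1}_\om\cdot A^{p_2}_\om$ is of the second Baire category in $A^p_\om$;
\item[\rm(iii)] $\om\in\DD$.
\end{itemize}
\end{theorem}

For instance, if $\om(r)=\exp(-\frac1{1-r})$ or $\om(r)=\exp(-\log^2(1-r))$, then a generic function in $A^1_\om$ is not a product of two functions in $A^2_\om$. For the role of the class $\DD$ in the theory of the Bergman projection, see~\cite{PRAdv,LW}.

The usual substitute for strong factorization is weak factorization, in which infinite sums of products are allowed. It is known for standard weights in the ball, see \cite{PZ} and the references there, for two-sided doubling weights~\cite{DRWW}, and for Fock spaces~\cite{JPR}. Our second result says that in the disc two terms are always enough.

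\begin{theorem}\label{th:two}
Let $0<p,p_1,p_2<\infty$ satisfy \eqref{eq:exponents}. There exists $C=C(p_1,p_2)$ such that, for every radial weight $\om$, each $f\in A^p_\om$ can be written as $f=g_1h_1+g_2h_2$ with
$$
\|g_j\|_{A^{p_1}_\om}^{p_1}+\|h_j\|_{A^{p_2}_\om}^{p_2}\le C\,\frac{\widehat\om(0)}{\widehat\om(1/2)}\,\|f\|_{A^p_\om}^p,\quad j=1,2.
$$
\end{theorem}

Thus the least number of products needed to represent all functions in $A^p_\om$ is one if $\om\in\DD$ and two otherwise. Theorem~\ref{th:two} follows from a version of the Riesz theorem that holds on all large circles simultaneously and involves no weight.

\begin{theorem}\label{th:means}
Let $0<p,p_1,p_2\le\infty$ satisfy \eqref{eq:exponents}, and let $0<\theta<1$. There exists $C=C(p_1,p_2,\theta)$ such that each analytic function $f$ in $\D$ can be written as $f=g_1h_1+g_2h_2$, where $g_j$ and $h_j$ are analytic in $\D$ and
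$$
M_{p_1}(r,g_j)\le CM_p(r,f)^\theta,\qquad M_{p_2}(r,h_j)\le CM_p(r,f)^{1-\theta},\qquad \tfrac12\le r<1.
$$
\end{theorem}

The function $f(z)=z$ shows that $r$ has to stay away from zero, and Theorem~\ref{th:strong} shows that one product does not suffice in general.

The obstruction behind Theorem~\ref{th:strong} is a fact about entire functions. We write $\|\cdot\|_q$ for the (quasi-)norm of $L^q(\R)$.

\begin{theorem}\label{th:entire}
Let $0<p,p_1,p_2<\infty$ satisfy \eqref{eq:exponents}, and let $\sigma,C>0$. There exists an entire function $F\not\equiv0$ of exponential type at most $\sigma$, with $F(t)=O(|t|^{-2-1/p})$ on the real line, such that
$$
\|G\|_{p_1}\|H\|_{p_2}>C\|F\|_p
$$
whenever $F=GH$ and $G,H$ are entire functions of order at most two.
\end{theorem}

Theorem~\ref{th:entire} is proved in Section~\ref{sec:entire}. The idea is that a simple zero has to go to one of the factors. If the other zeros are gathered in a few points of very high multiplicity, there is too little freedom left to repair the resulting imbalance. In Section~\ref{sec:strong} we find, for each $\om\notin\DD$, points and scales at which factorizations in $A^p_\om$ converge to factorizations of entire functions. The selection of these points is in the spirit of Zalcman's rescaling lemma~\cite{Zal}.

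Theorems~\ref{th:two} and~\ref{th:means} are proved in Section~\ref{sec:two}. We start from the polygonal approximation of convex functions with which Abakumov and Doubtsov~\cite{AD} showed that a log-convex radial function is comparable to a sum of two moduli of analytic functions; related decompositions appear in the work of Lusky~\cite{Lus}. We need a result of this kind for a non-radial majorant of $f$, which we build by an iteration of Rubio de Francia type~\cite{RdF}. A division argument on the pattern of H\"ormander~\cite{Horm} then gives four products, and a fixed point argument reduces four to two. Hankel forms, mixed norm spaces and spaces of entire functions are treated in Section~\ref{sec:appl}.

The notation $a\lesssim b$ means $a\le Cb$ with an inessential constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Factors of entire functions}\label{sec:entire}

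This section contains the proof of Theorem~\ref{th:entire}. For measurable functions $F$ and $G$ on $\R$ that are non-zero almost everywhere, set
$$
I(F,G)=\int_\R\left(|G(t)|^{p_1}+\left|\frac{F(t)}{G(t)}\right|^{p_2}\right)dt.
$$
Since $\frac p{p_1}+\frac p{p_2}=1$, we have
\begin{equation}\label{eq:I}
\|G\|_{p_1}^p\|F/G\|_{p_2}^p\le I(F,G).
\end{equation}
If the left-hand side is finite, we may multiply $G$ by a constant so that the two terms of $I(F,G)$ become equal, and then $I(F,G)=2\|G\|_{p_1}^p\|F/G\|_{p_2}^p$. The quotient $I(F,G)/\|F\|_p^p$ does not change under real affine changes of the variable. By a \emph{quadratic} we mean a real polynomial of degree at most two.

\begin{lemma}\label{le:compact}
Let $F_n,U_n,F,U$ be measurable functions on $\R$, finite and non-zero almost everywhere, such that $F_n\to F$ and $U_n\to U$ almost everywhere. Let $q_n$ be quadratics with $\limsup_n I(F_n,U_ne^{q_n})\le M<\infty$. Then the coefficients of the $q_n$ are bounded, and $I(F,Ue^q)\le M$ for each limit point $q$ of $\{q_n\}$.
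\end{lemma}

\begin{proof}
Let $\|q_n\|$ be the largest modulus of a coefficient of $q_n$. If $\|q_n\|\to\infty$ along a subsequence, we may assume that $q_n/\|q_n\|$ converges to a non-zero quadratic. Then $|q_n(t)|\to\infty$ for all but at most two $t$. Hence the integrand of $I(F_n,U_ne^{q_n})$ tends to infinity almost everywhere, which contradicts Fatou's lemma. The second assertion is Fatou's lemma as well.
\end{proof}

Write $E(t)=e^{-t^2}$. For $m\in\N$, let
$$
\delta=\delta_m=(2m)^{-1/2},\qquad B_m(x)=x^{2m}e^{m(1-x^2)}.
$$
The function $B_m$ has Gaussian peaks of width $\delta$ at $1$ and $-1$. Indeed, Taylor's formula and the inequality $\log|x|\le|x|-1$ give
\begin{equation}\label{eq:B}
\lim_{m\to\infty}B_m(\pm1+\delta t)=E(t),\qquad B_m(x)\le e^{-m(|x|-1)^2}.
\end{equation}
We will meet functions of the form
\begin{equation}\label{eq:v}
v_m(x)=k\log|x|+ax^2+bx+c,\qquad 0\le k\le2m,
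\end{equation}
with real parameters depending on $m$. Since $m\delta^3\to0$, they satisfy
\begin{equation}\label{eq:taylor}
v_m(\pm1+\delta t)=v_m(\pm1)+\delta v_m'(\pm1)t+\tfrac12\delta^2v_m''(\pm1)t^2+o(1),\quad m\to\infty,
\end{equation}
for each fixed $t$.

\medskip

\noindent\emph{Proof of} Theorem~\ref{th:entire}. Suppose that the assertion fails for some $\sigma$ and $C$, and put $C_0=2C^p$. By dilation, every entire function $F\not\equiv0$ of finite exponential type with $F(t)=O(|t|^{-2-1/p})$ then has a factorization $F=GH$ into entire functions of order at most two such that
\begin{equation}\label{eq:assume}
I(F,G)\le C_0\|F\|_p^p.
\end{equation}
We reach a contradiction in three steps.

\smallskip

\emph{Step 1. For each polynomial $P\not\equiv0$ there are a polynomial $S$ dividing $P$ and a quadratic $q$ such that $I(PE,Se^q)\le C_0\|PE\|_p^p$.}

For large $n$, let $G_n$ be the factor given by \eqref{eq:assume} for
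$$
F_n(z)=P(z)\left(\frac{\sin(z\sqrt{6/n})}{z\sqrt{6/n}}\right)^n.
$$
We have $F_n\to PE$ pointwise. The elementary inequality $|\frac{\sin t}t|\le(1+\frac{t^2}3)^{-1/2}$ gives $|F_n(t)|\le|P(t)|(1+2t^2/n)^{-n/2}$, and this bound decreases in $n$. Hence $\|F_n\|_p\to\|PE\|_p$. By Hadamard's factorization theorem,
$$
G_n(z)=S_n(z)e^{Q_n(z)}\prod_{j\in\Z\setminus\{0\}}\left[\Bigl(1-\frac z{z_j}\Bigr)\exp\Bigl(\frac z{z_j}+\frac{z^2}{2z_j^2}\Bigr)\right]^{k_j},\quad z_j=j\pi\sqrt{n/6},
$$
where $S_n$ is a monic divisor of $P$, $\deg Q_n\le2$ and $0\le k_j\le n$. The product tends to $1$ locally uniformly, because $\sum_jk_j|z_j|^{-3}\lesssim n^{-1/2}$. Along a subsequence $S_n$ does not depend on $n$, and Lemma~\ref{le:compact}, applied to $q_n(t)=\operatorname{Re}Q_n(t)$, completes the step.

\smallskip

\emph{Step 2. For each polynomial $P\not\equiv0$ there are a polynomial $S$ dividing $P$ and an even quadratic $q$ such that $I(PE,Se^q)\le2C_0\|PE\|_p^p$.}

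Let $P_+$ and $P_-$ be polynomials with $\|P_\pm E\|_p=1$. We first show that there are divisors $S_\pm$ of $P_\pm$ and quadratics $q_\pm$ such that
\begin{equation}\label{eq:pair}
I(P_\pm E,S_\pm e^{q_\pm})\le2C_0\qquad\text{and}\qquad q_+'(0)+q_-'(0)=0.
\end{equation}
To this end we place the two polynomials at the two peaks of $B_m$. Fix an integer $K>\max\{\deg P_+,\deg P_-\}$ and set $F_m=R_mB_m$, where
$$
R_m(x)=P_+\Bigl(\frac{x-1}\delta\Bigr)\Bigl(\frac{1+x}2\Bigr)^K+P_-\Bigl(\frac{x+1}\delta\Bigr)\Bigl(\frac{1-x}2\Bigr)^K.
$$
Then $\deg R_m\le2K$, and $R_m(\pm1+\delta t)\to P_\pm(t)$ coefficientwise. By \eqref{eq:B} and dominated convergence on each of the half-lines $\pm x>0$,
\begin{equation}\label{eq:Fm}
F_m(\pm1+\delta t)\to P_\pm(t)E(t),\qquad\delta^{-1}\|F_m\|_p^p\to2.
\end{equation}
The function $F_m$ is a polynomial times $E(\sqrt m\,x)$. Step~1 therefore gives $G_m$ with $I(F_m,G_m)\le C_0\|F_m\|_p^p$ and $|G_m|=|S_m|e^{v_m}$, where $S_m$ divides $R_m$ and $v_m$ is of the form \eqref{eq:v}.

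Write $S_m(\pm1+\delta t)=\gamma_m^\pm S_m^\pm(t)$, where $\gamma_m^\pm>0$ and the largest modulus of a coefficient of $S_m^\pm$ is one. Along a subsequence, $S_m^\pm\to S_\pm\not\equiv0$, and $S_\pm$ divides $P_\pm$ by Hurwitz's theorem. The polynomials $\gamma_m^+S_m^+$ and $\gamma_m^-S_m^-$ have degree at most $2K$ and are translates of each other by $2/\delta$. Consequently,
\begin{equation}\label{eq:gamma}
\log(\gamma_m^+/\gamma_m^-)=O(\log m).
\end{equation}
By \eqref{eq:taylor}, $|G_m(\pm1+\delta t)|=U_m^\pm(t)e^{q_m^\pm(t)}$, where $U_m^\pm\to|S_\pm|$ pointwise and
$$
q_m^\pm(t)=\log\gamma_m^\pm+v_m(\pm1)+\delta v_m'(\pm1)t+\tfrac12\delta^2v_m''(\pm1)t^2.
$$
By \eqref{eq:Fm} and Lemma~\ref{le:compact}, we may assume that $q_m^\pm\to q_\pm$, and the inequalities in \eqref{eq:pair} hold. The form \eqref{eq:v} and the estimate \eqref{eq:gamma} give
\begin{equation*}
\begin{split}
v_m'(1)+v_m'(-1)&=2b=v_m(1)-v_m(-1)\\
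&=q_m^+(0)-q_m^-(0)-\log(\gamma_m^+/\gamma_m^-)=O(\log m).
\end{split}
\end{equation*}
Multiplying by $\delta$ and letting $m\to\infty$, we obtain the equality in \eqref{eq:pair}.

Now let $\|PE\|_p=1$. Apply \eqref{eq:pair} to $P_+=P$ and $P_-(t)=c_nt^{2n}$, where $c_n>0$ is the normalizing constant. Put $G=S_-e^{q_-}$, $H=P_-E/G$ and $b_n=q_-'(0)$. Since $S_-$ is a monomial, $|G(t)H(-t)|=e^{2b_nt}P_-(t)E(t)$. The function $P_-E$ is even, so H\"older's inequality and \eqref{eq:I} yield
$$
\int_\R\cosh(2pb_nt)\bigl(c_nt^{2n}E(t)\bigr)^p\,dt\le\|G\|_{p_1}^p\|H\|_{p_2}^p\le2C_0.
$$
The probability densities $(c_nt^{2n}E(t))^p$ tend to zero uniformly on bounded sets. Thus $\limsup_n\cosh(2pb_nT)\le2C_0$ for every $T>0$, which forces $b_n\to0$. The corresponding quadratics $q_+$ satisfy $q_+'(0)=-b_n\to0$. The normalized divisors $S_+$ of $P$ converge along a subsequence to a divisor of $P$, and one more application of Lemma~\ref{le:compact} completes the step.

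\smallskip

\emph{Step 3. The conclusion of Step 2 is false.}

We put a simple zero at one peak of $B_m$ and restore the heights by an exponential factor:
$$
F_m(x)=\delta^{-\frac{1+x}2}(x-1)B_m(x).
$$
By \eqref{eq:B}, we have $F_m(1+\delta t)\to tE(t)$ and $F_m(-1+\delta t)\to-2E(t)$, and $\delta^{-1}\|F_m\|_p^p$ is bounded. Further, $F_m$ is a constant multiple of
$$
(x-1)x^{2m}E\bigl(\sqrt m\,(x-\eta_m)\bigr),\qquad\eta_m=\frac{\log(1/\delta)}{4m}.
$$
Step~2 and an affine change of the variable give $G_m$ with $I(F_m,G_m)\le2C_0\|F_m\|_p^p$ and
$$
|G_m(x)|=|x-1|^\e e^{v_m(x)},\qquad v_m(x)=k\log|x|-sm(x-\eta_m)^2+c,
$$
where $\e\in\{0,1\}$, $0\le k\le2m$ and $s,c\in\R$ depend on $m$. The cofactor $F_m/G_m$ has the same form, with $1-\e$ in place of $\e$. What follows is symmetric in $p_1$ and $p_2$, so after passing to a subsequence we may assume that $\e=0$.

By \eqref{eq:taylor} and Lemma~\ref{le:compact}, the numbers $v_m(\pm1)$, $\delta v_m'(\pm1)$ and $\delta^2v_m''(\pm1)$ are bounded. Since $v_m(1)-v_m(-1)=s\log(1/\delta)$, it follows that $s\to0$. Next,
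$$
\frac k{2m}-s(1-\eta_m)=\delta^2v_m'(1)=O(\delta),
$$
and hence $k/m\to0$. Therefore $\delta^2v_m''(1)=-\frac k{2m}-s\to0$. A limit point $q$ of the quadratics in \eqref{eq:taylor} at the peak $1$ thus has degree at most one, so $\int_\R e^{p_1q}\,dt=\infty$. But this integral is finite by Lemma~\ref{le:compact}. This contradiction proves the theorem.\hfill$\Box$

\section{Strong factorization $A^p_\om=A^{p_1}_\om\cdot A^{p_2}_\om$}\label{sec:strong}

Here we deduce Theorem~\ref{th:strong} from Theorem~\ref{th:entire}. The weight enters only through its moments. Set
$$
\psi(\lambda)=\log\int_0^1r^\lambda\,2r\om(r)\,dr,\quad\lambda\ge0.
$$
Then $\psi'(\lambda)$ and $\psi''(\lambda)>0$ are the mean and the variance of $\log r$ with respect to the probability measure $e^{-\psi(\lambda)}r^\lambda2r\om(r)\,dr$. Since $\widehat\om>0$, the function $\psi'$ increases to $0$. Let $\Lambda:[\psi'(0),0)\to[0,\infty)$ be its inverse, and let
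$$
\psi^*(x)=\sup_{\lambda\ge0}\bigl(\lambda x-\psi(\lambda)\bigr)=x\Lambda(x)-\psi(\Lambda(x)),\quad\psi'(0)\le x<0.
$$
Then $(\psi^*)'=\Lambda$ and $\psi^*\ge-\psi(0)$.

If $g\not\equiv0$ is analytic, then $\log M_q(e^x,g)$ is a non-decreasing convex function of $x$ by Hardy's theorem \cite[Theorem~1.5]{Duren}. Hence for each $x$ there is $\lambda\ge0$ such that $M_q^q(r,g)\ge M_q^q(e^x,g)(re^{-x})^\lambda$ for all $0<r<1$. Integration gives
\begin{equation}\label{eq:growth}
M_q^q(e^x,g)\le e^{\psi^*(x)}\|g\|_{A^q_\om}^q,\quad\psi'(0)\le x<0,\quad0<q<\infty.
\end{equation}

\begin{lemma}\label{le:doubling}
If $|x|\Lambda(x)$ is bounded, then $\om\in\DD$.
\end{lemma}

\begin{proof}
The hypothesis says that $\lambda|\psi'(\lambda)|\le C$ for all $\lambda$ and some $C\ge1$. By Chebyshev's inequality, the probability measure above gives mass at least $\frac12$ to $[e^{-2C/\lambda},1)$. Hence $e^{\psi(\lambda)}\le4\widehat\om(1-2C/\lambda)$ for $\lambda\ge2C$. The hypothesis also gives $\psi(\lambda)\le\psi(4C\lambda)+C\log(4C)$. For $\frac12\le r<1$ and $\lambda=\frac1{1-r}$ we have $r^\lambda\ge\frac14$, and therefore
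$$
\widehat\om(r)\le4e^{\psi(\lambda)}\le4(4C)^Ce^{\psi(4C\lambda)}\le16(4C)^C\,\widehat\om\Bigl(\frac{1+r}2\Bigr).
$$
Thus $\om\in\DD$.
\end{proof}

\begin{lemma}\label{le:scale}
Let $\om\notin\DD$ and $k\in\N$. There exist $\xi<0$ and $0<\tau\le\frac1k$ such that $[\xi-k\tau,\xi+k\tau]\subset(\psi'(0),0)$ and, with $\lambda=\Lambda(\xi)$,
\begin{align}
\psi(\lambda+1/\tau)&\le\psi(\lambda)+\xi/\tau+1,\label{eq:scale1}\\
\psi^*(\xi+\tau y)&\le\psi^*(\xi)+\lambda\tau y+2y^2+2|y|,\quad|y|\le k.\label{eq:scale2}
\end{align}
\end{lemma}

\begin{proof}
Call an interval $[a,b]\subset(\psi'(0),0)$ \emph{heavy} if $(b-a)(\Lambda(b)-\Lambda(a))\ge1$. Let $\eta=\frac1{4k+4}$. If no interval $[x,(1-\eta)x]$ with $x$ close to $0$ were heavy, then $\Lambda((1-\eta)x)\le\Lambda(x)+(\eta|x|)^{-1}$ for such $x$. Iteration would give $\Lambda(x)\lesssim1/|x|$, contrary to Lemma~\ref{le:doubling}. So there is a heavy interval $J_0=[x,(1-\eta)x]$ with $|x|<\min\{1,|\psi'(0)|/2\}$.

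Given $J_n$, if its closed $k|J_n|$-neighbourhood contains a heavy interval of length $|J_n|/2$, choose one and call it $J_{n+1}$. All these neighbourhoods lie within distance $2k|J_0|$ of $J_0$, hence in $[3x/2,x/2]$, where $\Lambda$ is bounded. Therefore the process stops, say at $J_n=[\xi,\xi+\tau]$, and $\tau\le\eta|x|\le\frac1k$.

Since $J_n$ is heavy, $\psi'\le\xi+\tau$ on $[\lambda,\lambda+1/\tau]$, and \eqref{eq:scale1} follows. Since the process has stopped, $\Lambda$ increases by less than $2/\tau$ on each subinterval of $[\xi-k\tau,\xi+k\tau]$ of length $\tau/2$. Thus $|\Lambda(\xi+\tau y)-\lambda|\le(4|y|+2)/\tau$ for $|y|\le k$, and integration gives \eqref{eq:scale2}.
\end{proof}

\noindent\emph{Proof of} Theorem~\ref{th:strong}. The implication (iii)$\Rightarrow$(i) is Theorem~\ref{th:KR}, and (i)$\Rightarrow$(ii) is Baire's theorem. Assume that $\om\notin\DD$. The set $A^{p_1}_\om\cdot A^{p_2}_\om$ is the union of the sets
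$$
\B_N=\bigl\{gh:\|g\|_{A^{p_1}_\om}\le N,\ \|h\|_{A^{p_2}_\om}\le N\bigr\},\quad N\in\N.
$$
They are closed in $A^p_\om$ by \eqref{eq:growth}, Montel's theorem and Fatou's lemma. Polynomials are dense in $A^p_\om$, since $\om$ is radial. To see that (ii) fails, it is therefore enough to find, for given $N$, $\e>0$ and a polynomial $f_0$, a polynomial $u$ such that $\|u\|_{A^p_\om}^p\le4\e^p$ and $f_0+u\notin\B_N$.

Let $F$ be given by Theorem~\ref{th:entire} with $\sigma=\frac1{4p}$ and $C=N^2/\e$, normalized by $\|F\|_p=\e$. For $k\in\N$, let $\xi$, $\tau$ and $\lambda$ be as in Lemma~\ref{le:scale}. They depend on $k$, and $\tau\to0$ as $k\to\infty$. By the Paley--Wiener theorem, the Fourier transform of $F$ vanishes outside $[-\sigma,\sigma]$. Hence the periodization
$$
T(s)=\sum_{l\in\Z}F\Bigl(\frac{s+2\pi l}\tau\Bigr)=\sum_{|j|\le\frac1{4p\tau}}c_je^{ijs},\quad s\in\R,
$$
is a trigonometric polynomial. The decay of $F$ gives $T(\tau t)=F(t)+O(\tau^{2+1/p})$ uniformly for $|t|\le\pi/\tau$, and so
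\begin{equation}\label{eq:T}
\lim_{k\to\infty}\int_{-\pi/\tau}^{\pi/\tau}|T(\tau t)|^p\,dt=\e^p.
\end{equation}
Let $n$ be the integer part of $\frac1p(\lambda+\frac1{2\tau})$, and set
$$
\mu=\frac{2\pi}\tau e^{\psi^*(\xi)},\qquad u_k(z)=\mu^{1/p}\sum_jc_j(ze^{-\xi})^{n+j}.
$$
Note that $\mu\to\infty$ as $k\to\infty$. For large $k$, the smallest and the largest of the exponents $n+j$, say $n_1$ and $n_2$, satisfy $\lambda\le pn_1\le pn_2\le\lambda+1/\tau$. The integral means of the polynomials $z^{-n_1}u_k(z)$ and $z^{n_2}u_k(1/z)$ are non-decreasing, and therefore
$$
M_p^p(r,u_k)\le M_p^p(e^\xi,u_k)\left((re^{-\xi})^\lambda+(re^{-\xi})^{\lambda+1/\tau}\right),\quad0<r<1.
$$
Integrating and using \eqref{eq:scale1} and \eqref{eq:T}, we get
$$
\|u_k\|_{A^p_\om}^p\le(1+e)e^{-\psi^*(\xi)}M_p^p(e^\xi,u_k)=(1+e)\int_{-\pi/\tau}^{\pi/\tau}|T(\tau t)|^p\,dt\le4\e^p
$$
for all large $k$.

Suppose that for infinitely many $k$ we have $f_0+u_k=g_kh_k$ with $\|g_k\|_{A^{p_1}_\om}\le N$ and $\|h_k\|_{A^{p_2}_\om}\le N$. For $|\operatorname{Im}w|<k$, define
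$$
G_k(w)=\mu^{-\frac1{p_1}}e^{-\frac{i\lambda\tau w}{p_1}}g_k(e^{\xi+i\tau w}),\qquad
H_k(w)=\mu^{-\frac1{p_2}}e^{-\frac{i\lambda\tau w}{p_2}}h_k(e^{\xi+i\tau w}).
$$
By \eqref{eq:growth} and \eqref{eq:scale2},
$$
\int_{-\pi/\tau}^{\pi/\tau}|G_k(t-iy)|^{p_1}\,dt=e^{-\psi^*(\xi)-\lambda\tau y}M_{p_1}^{p_1}(e^{\xi+\tau y},g_k)\le N^{p_1}e^{2y^2+2|y|},\quad|y|<k.
$$
Subharmonicity now gives $|G_k(w)|^{p_1}\lesssim N^{p_1}e^{3|w|^2}$ for $|w|<k-1$. The same applies to $H_k$. Along a subsequence, $G_k$ and $H_k$ thus converge locally uniformly to entire functions $G$ and $H$ of order at most two. By Fatou's lemma, $\|G\|_{p_1}\le N$ and $\|H\|_{p_2}\le N$. For real $t$,
$$
G_k(t)H_k(t)=\mu^{-\frac1p}e^{-\frac{i\lambda\tau t}p}f_0(e^{\xi+i\tau t})+e^{i(n-\frac\lambda p)\tau t}\,T(\tau t)\longrightarrow e^{\frac{it}{2p}}F(t).
$$
Hence $F$ is the product of $e^{-\frac{iw}{2p}}G(w)$ and $H(w)$, and the product of the norms of these factors is at most $N^2=C\|F\|_p$. This contradicts the choice of $F$. So $u=u_k$ has the required properties for all large $k$.\hfill$\Box$

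\section{Sums of two products}\label{sec:two}

Theorem~\ref{th:means} is a consequence of the following result, which also applies to entire functions.

\begin{proposition}\label{pr:main}
Let $0<p,p_1,p_2\le\infty$ satisfy \eqref{eq:exponents}, and let $0<\theta<1$. There are constants $L,C>0$, depending only on $p_1$, $p_2$ and $\theta$, with the following property. Let $-\infty<x_*<x^*\le\infty$, and let $\vp$ be a convex function on $(-\infty,x^*)$, constant on $(-\infty,x_*]$, such that
\begin{itemize}
\item[\rm(a)] $\vp(x)/(1+|x|)\to\infty$ as $x\to x^*$;
\item[\rm(b)] there is no interval of length one in $[x_*,x^*)$ on which $\vp$ differs from an affine function by at most $L$.
\end{itemize}
Let $f$ be analytic in $\{|z|<e^{x^*}\}$ with $M_p(e^x,f)\le e^{\vp(x)}$ for all $x<x^*$. Then $f=g_1h_1+g_2h_2$, where $g_j$ and $h_j$ are analytic in the same domain and
$$
M_{p_1}(e^x,g_j)\le Ce^{\theta\vp(x)},\qquad M_{p_2}(e^x,h_j)\le Ce^{(1-\theta)\vp(x)},\qquad x<x^*.
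$$
\end{proposition}

Fix $\vp$ and $f\not\equiv0$ as in the statement, with $L=20R$, where $R\ge1$ will be chosen at the end. No constant below depends on $\vp$ or $f$, and constants do not depend on $R$ unless this is stated.

We begin by approximating $\vp$ by a polygon, as in~\cite{AD}. Let $t_0=x_*$ and $\ell_0\equiv\vp(x_*)$. Suppose that $\ell_{j-1}\le\vp$ is an affine function that touches $\vp$ at $t_{j-1}$. Choose $x_j>t_{j-1}$ with $(\vp-\ell_{j-1})(x_j)=L$. By (a), the function $(\vp-\ell_{j-1})(t)/(t-x_j)$ attains a minimum $K_j>0$ over $(x_j,x^*)$, say at $t_j$. Then
$$
\ell_j(x)=\ell_{j-1}(x)+K_j(x-x_j)
$$
lies below $\vp$ and touches it at $t_j$. By convexity,
$$
K_j(t_j-x_j)=(\vp-\ell_{j-1})(t_j)\ge L,\qquad K_j(x_j-t_{j-1})=(\vp-\ell_j)(t_{j-1})\ge L,
$$
and $0\le\vp-\ell_j\le L$ on $[x_j,x_{j+1}]$ for all $j\ge0$, where $x_0=-\infty$. For $j\ge1$, put $\tau_j=R/K_j$ and $\Delta_j=x_{j+1}-x_j$. These inequalities and (b) give
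\begin{equation}\label{eq:sep}
20\max\{\tau_j,\tau_{j+1}\}\le\Delta_j<1,\quad j\ge1.
\end{equation}
In particular $K_j\ge L$. The slopes of the $\ell_j$ are therefore unbounded, and so $x_j\to x^*$. The convex function $\Phi$ that equals $\ell_j$ on $[x_j,x_{j+1}]$ for each $j\ge0$ satisfies $\vp-L\le\Phi\le\vp$.

For $j\ge1$, let $m_j=\frac12(\ell_{j-1}+\ell_j)$ and
\begin{equation}\label{eq:rho}
\rho_j(x)=\frac{\Phi(x)-m_j(x)}R=\frac{|x-x_j|}{2\tau_j}+\sum_l\frac{|x-x_l|}{\tau_l},
\end{equation}
where the sum is over those $l$ for which $x_l$ lies strictly between $x_j$ and $x$. By \eqref{eq:sep},
\begin{equation}\label{eq:rhosum}
\rho_j(x)\ge10(|j-n|-1),\quad x_n\le x\le x_{n+1}.
\end{equation}

We work in $\Pi=\{z=x+iy:x<x^*\}$, and \emph{periodic} means $2\pi i$-periodic. For $j\ge0$, set
\begin{equation*}
\begin{split}
S_j&=\{z:x_j-\tau_j<x<x_{j+1}+\tau_{j+1}\},\\
\Omega_j&=\{z:x_j-5\tau_j<x<x_{j+1}+5\tau_{j+1}\}.
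\end{split}
\end{equation*}
Here and below, a strip with index $0$ is a left half-plane. The first lemma gives a majorant of $f$ that has the right integral means and varies slowly.

\begin{lemma}\label{le:W}
There exist a positive periodic function $W$ on $\Pi$ and bounded periodic harmonic functions $V_j$ in $\Omega_j$, $j\ge0$, such that
\begin{itemize}
\item[\rm(i)] $\frac1{2\pi}\int_0^{2\pi}W(x+iy)\,dy\le2$ for all $x<x^*$;
\item[\rm(ii)] $W\asymp e^{V_j}$ in $\Omega_j$;
\item[\rm(iii)] if $j\ge1$, $|\operatorname{Re}\zeta-x_j|<5\tau_j$ and $z\in\Pi$, then
$$
W(\zeta)\le Ce^{C\rho_j(x)}\Bigl(1+\frac{|y-\operatorname{Im}\zeta|}{\tau_j}\Bigr)^2W(z);
$$
\item[\rm(iv)] $|f(e^z)|\le C(p,R)\,e^{\Phi(x)}W(z)^{1/p}$ in $\Pi$.
\end{itemize}
The constants in {\rm(ii)} and {\rm(iii)} are absolute.
\end{lemma}

\begin{proof}
If $p=\infty$, take $W\equiv1$ and $V_j\equiv0$. Let $p<\infty$, and let $P_h(t)=\frac h{\pi(h^2+t^2)}$ be the Poisson kernel on $\R$. The $2\pi$-periodic functions
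$$
u_j(y)=\frac1{2\tau_j}\int_{x_j-\tau_j}^{x_j+\tau_j}|f(e^{x+iy})|^pe^{-p\vp(x)}\,dx,\quad j\ge1,
$$
have mean values in $(0,1]$. Consider the system
$$
W_j=P_{\tau_j}*\Bigl(u_j+\tfrac14P_{\Delta_{j-1}}*W_{j-1}+\tfrac14P_{\Delta_j}*W_{j+1}\Bigr),\quad j\ge1,
$$
where the middle term is omitted for $j=1$. Its linear part has norm at most $\frac12$ on the space of bounded sequences in $L^1(\R/2\pi\Z)$. The Neumann series therefore gives a solution consisting of positive continuous functions with mean values at most $2$.

Since $P_\tau(s+t)\le(1+|t|/\tau)^2P_\tau(s)$, we have
\begin{equation}\label{eq:W1}
W_j(y+t)\le(1+|t|/\tau_j)^2W_j(y),\quad y,t\in\R.
\end{equation}
Let $j,k\ge1$ with $|j-k|=1$, and let $\Delta=|x_j-x_k|$. Then $P_\Delta\le2P_{\Delta+\tau_j}=2P_{\tau_j}*P_\Delta$, and so
\begin{equation}\label{eq:W2}
P_\Delta*W_k\le8W_j.
\end{equation}
Interchanging $j$ and $k$ here and using \eqref{eq:W1}, we also get
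\begin{equation}\label{eq:W3}
W_k(y+t)\ge\frac18\int_{-\tau_j}^{\tau_j}P_\Delta(t-s)W_j(y+s)\,ds\gtrsim\frac{\tau_j}\Delta\Bigl(1+\frac{|t|}\Delta\Bigr)^{-2}W_j(y).
\end{equation}

Let $V_n$ be the bounded harmonic function in $\Omega_n$ with boundary values $\log W_{n+1}(y)$ on the right edge and, if $n\ge1$, $\log W_n(y)$ on the left edge. It is periodic by uniqueness. We claim that if $j\in\{n,n+1\}$, $j\ge1$ and $z\in\Omega_n$, then
\begin{align}
V_n(z)&\ge\log W_j(y)-C-C|x-x_j|/\tau_j,\label{eq:V1}\\
V_n(z)&\le\log W_j(y)+C\quad\text{when }|x-x_j|<5\tau_j.\label{eq:V2}
\end{align}
Let first $n\ge1$, let $k$ be the other element of $\{n,n+1\}$, and write $\Delta=\Delta_n$. The width $D$ of $\Omega_n$ satisfies $\Delta\le D\le\frac32\Delta$. Let $h$ be the distance from $z$ to the edge that carries $\log W_j$, so that $h\le5\tau_j+|x-x_j|$. Then $V_n(z)-\log W_j(y)=I_0+I_1$, where
$$
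I_0=\int_\R\log\frac{W_j(y+t)}{W_j(y)}\,\kappa_0(t)\,dt,\qquad I_1=\int_\R\log\frac{W_k(y+t)}{W_j(y)}\,\kappa_1(t)\,dt,
$$
and $\kappa_0$, $\kappa_1$ are the densities of the harmonic measure on the two edges. Comparison with half-planes gives $\kappa_0\le P_h$ and $\kappa_1\le P_{D-h}$. Moreover,
$$
\kappa_1(t)=\frac1{2D}\,\frac{\sin(\pi h/D)}{\cosh(\pi t/D)+\cos(\pi h/D)},\qquad\int_\R\kappa_1(t)\,dt=\frac hD.
$$
By \eqref{eq:W1} and \eqref{eq:W3},
\begin{equation*}
\begin{split}
|I_0|&\le2\int_\R\log\Bigl(1+\frac{|t|}{\tau_j}\Bigr)P_h(t)\,dt\le C+\frac{2h}{\tau_j},\\
I_1&\ge-C-\frac hD\log\frac\Delta{\tau_j}-2\int_\R\log\Bigl(1+\frac{|t|}\Delta\Bigr)P_{D-h}(t)\,dt\ge-C'-\frac h{\tau_j}.
\end{split}
\end{equation*}
This proves \eqref{eq:V1}. If $|x-x_j|<5\tau_j$, then $h\le10\tau_j\le D/2$, and the probability density $\frac Dh\kappa_1$ is at most a constant times $P_\Delta$. Jensen's inequality and \eqref{eq:W2} then give $I_1\le C$, and \eqref{eq:V2} follows. If $n=0$, only $I_0$ is present, with $\kappa_0=P_h$, and the same estimate applies.

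Define $W(z)=e^{V_n(z)}$ for $x_n\le x<x_{n+1}$. Jensen's inequality for the harmonic measure and Fubini's theorem give (i). By \eqref{eq:V1} and \eqref{eq:V2},
\begin{equation}\label{eq:collar}
e^{V_{j-1}(z)}\asymp e^{V_j(z)}\asymp W(z)\asymp W_j(y),\quad|x-x_j|<5\tau_j,
\end{equation}
and this implies (ii).

To prove (iii), let $x_n\le x<x_{n+1}$. Put $k=n$ if $j\le n$, and $k=n+1$ otherwise. For adjacent indices $l$ and $l'$, \eqref{eq:W3} and \eqref{eq:sep} give
$$
\log W_{l'}(y)\ge\log W_l(y)-C|x_{l'}-x_l|/\tau_l.
$$
Use this at each step from $j$ to $k$, noting that $|x_{l'}-x_l|\le|x-x_l|$ there, and then use \eqref{eq:V1} with the index $k$. In view of \eqref{eq:rho}, the result is $\log W(z)\ge\log W_j(y)-C-C\rho_j(x)$. Now (iii) follows from \eqref{eq:W1} and \eqref{eq:collar}.

Finally, $\vp-m_j\le21R$ for $|x-x_j|\le\tau_j$, and $|f(e^z)|^pe^{-pm_j(x)}$ is subharmonic. Averaging it over the disc with center $x_j+iy$ and radius $\tau_j$, we obtain
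$$
|f(e^{x_j+iy})|^pe^{-p\Phi(x_j)}\le4e^{21pR}(P_{\tau_j}*u_j)(y)\le4e^{21pR}W_j(y).
$$
The function $p\log|f(e^z)|-p\ell_n(x)-V_n(z)$ is subharmonic and bounded above for $x_n<x<x_{n+1}$. By the last estimate and \eqref{eq:collar}, it is at most $21pR+C$ on the boundary. The maximum principle gives (iv).
\end{proof}

A \emph{degree} is a pair $\alpha=(s,\nu)$ with $s>0$ and $\nu\ge0$. Degrees are added coordinatewise. Put
$$
w_\alpha(z)=e^{s\Phi(x)}W(z)^\nu,
$$
and let $X_\alpha$ be the Banach space of periodic analytic functions $F$ in $\Pi$ with $\|F\|_\alpha=\sup|F|/w_\alpha<\infty$. Clearly $\|FG\|_{\alpha+\beta}\le\|F\|_\alpha\|G\|_\beta$. The next lemma solves an additive Cousin problem with bounds in terms of $w_\alpha$.

\begin{lemma}\label{le:cousin}
Let $\alpha=(s,\nu)$ be a degree, and let $R$ be sufficiently large depending on $\alpha$. For $j\ge1$, let $|\xi_j-x_j|\le4\tau_j$, and let $\phi_j$ be periodic and analytic for $|x-\xi_j|<\tau_j$, with $|\phi_j|\le e^{sm_j}W^\nu$. Then there are periodic analytic functions $v_j$ in
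$$
U_j=\{z:\xi_j-\tau_j/4<x<\xi_{j+1}+\tau_{j+1}/4\},\quad j\ge0,
$$
depending linearly on $\{\phi_j\}$, such that $v_j-v_{j-1}=\phi_j$ in $U_{j-1}\cap U_j$ and $|v_j|\le C(\alpha)w_\alpha$ in $U_j$.
\end{lemma}

\begin{proof}
Let $N$ be the least integer with $N\ge2\nu+1$, and let $m_j'$ be the slope of $m_j$. The kernel
$$
k_j(z)=\frac{e^{sm_j'z}}z\left(\frac{\sinh(z/\tau_j)}{z/\tau_j}\right)^N
$$
is analytic except for a simple pole with residue one at the origin, and
$$
|k_j(z)|\lesssim\frac{e^{sm_j'x+N|x|/\tau_j}}{\tau_j(1+|y|/\tau_j)^{N+1}},\quad|x|\ge\frac{\tau_j}4.
$$
With the lines oriented upwards, define
\begin{equation*}
\begin{split}
\phi_j^+(z)&=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\xi_j-\tau_j/2}\phi_j(\zeta)k_j(z-\zeta)\,d\zeta,\quad x>\xi_j-\frac{\tau_j}4,\\
\phi_j^-(z)&=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=\xi_j+\tau_j/2}\phi_j(\zeta)k_j(z-\zeta)\,d\zeta,\quad x<\xi_j+\frac{\tau_j}4.
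\end{split}
\end{equation*}
These functions are periodic and analytic, and $\phi_j^+-\phi_j^-=\phi_j$ for $|x-\xi_j|<\tau_j/4$ by the residue theorem. In both integrals $|x-\operatorname{Re}\zeta|/\tau_j\le2\rho_j(x)+5$. Hence Lemma~\ref{le:W}(iii) and the inequality $2\nu-N-1\le-2$ give
$$
|\phi_j^\pm(z)|\lesssim e^{sm_j(x)+C_1\rho_j(x)}W(z)^\nu=e^{(C_1-sR)\rho_j(x)}w_\alpha(z)
$$
for $z\in\Pi$ in the respective half-plane, with constants depending only on $\alpha$. If $sR\ge C_1+1$, then by \eqref{eq:rhosum} the series
$$
v_j=\sum_{1\le l\le j}\phi_l^++\sum_{l>j}\phi_l^-
$$
converges locally uniformly in $U_j$ and has the stated properties.
\end{proof}

We say that $a\in X_\alpha$ is \emph{large on the even strips} if $|a|\ge cw_\alpha$ on $S_j$ for all even $j$ and some $c>0$, and similarly for the odd strips.

\begin{lemma}\label{le:large}
Let $\alpha$ be a degree, and let $R$ be sufficiently large depending on $\alpha$. Then $X_\alpha$ contains a function that is large on the even strips and a function that is large on the odd strips. Their norms are at most $C(\alpha)$, and $c=c(\alpha,R)$.
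\end{lemma}

\begin{proof}
Let $\alpha=(s,\nu)$, fix a parity, and call the indices $j\ge0$ of this parity active. For active $j$, let $H_j$ be analytic in $\Omega_j$ with real part $s\ell_j+\nu V_j$. Then $H_j(z+2\pi i)-H_j(z)$ is a purely imaginary constant. If $j\ge1$, choose $\e_j\in[0,1)$ so that
$$
E_j(z)=\exp\bigl(H_j(z)+\e_j(z-x_j)\bigr)
$$
is periodic. If $j=0$, then $\operatorname{Re}H_0$ is bounded and periodic, so it is a harmonic function of $e^z$ in a disc, and $E_0=e^{H_0}$ is periodic. By \eqref{eq:sep} and Lemma~\ref{le:W}(ii),
\begin{equation}\label{eq:E}
|E_j|\asymp e^{s\ell_j}W^\nu\le w_\alpha\quad\text{in }\Omega_j.
\end{equation}
For the other indices put $E_j\equiv0$.

For $j\ge1$, let $\xi_j=x_j-4\tau_j$ if $j$ is active, and $\xi_j=x_j+4\tau_j$ otherwise. For $|x-\xi_j|<\tau_j$ we have $\ell_j\le m_j-\frac32R$ in the first case and $\ell_{j-1}\le m_j-\frac32R$ in the second. Thus $\phi_j=E_j-E_{j-1}$ satisfies $|\phi_j|\lesssim e^{-3sR/2}e^{sm_j}W^\nu$ there. Lemma~\ref{le:cousin} provides functions $v_j$ with $v_j-v_{j-1}=E_j-E_{j-1}$ and $|v_j|\lesssim e^{-3sR/2}w_\alpha$. The functions $E_j-v_j$ in $U_j\subset\Omega_j$ agree on the overlaps, and they define $a\in X_\alpha$ with $\|a\|_\alpha\lesssim1$. If $j$ is active, then $S_j\subset U_j$ and $\ell_j\ge\Phi-R$ on $S_j$. Hence \eqref{eq:E} gives
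$$
|a|\ge\bigl(C^{-1}e^{-sR}-Ce^{-3sR/2}\bigr)w_\alpha\quad\text{on }S_j,
$$
with $C=C(\alpha)$. The factor in parentheses is positive for large $R$.
\end{proof}

\begin{lemma}\label{le:division}
Let $\alpha,\alpha',\gamma$ be degrees, and let $R$ be sufficiently large depending on them. Let $a\in X_\alpha$ and $d\in X_{\alpha'}$ be functions given by Lemma~\ref{le:large}, large on the even and on the odd strips, respectively. Then each $F\in X_{\alpha+\alpha'+\gamma}$ can be written as
$$
F=aF_1+dF_2,\qquad\|F_1\|_{\alpha'+\gamma}+\|F_2\|_{\alpha+\gamma}\le C\|F\|_{\alpha+\alpha'+\gamma},
$$
where $F_1$ and $F_2$ depend linearly on $F$, and $C=C(\alpha,\alpha',\gamma,R)$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $R$. Let $F$ have norm one. In the strip $|x-x_j|<\tau_j$, which is $S_{j-1}\cap S_j$, the function $\phi_j=(-1)^jF/(ad)$ is analytic, $|\phi_j|\lesssim w_\gamma$ and $\Phi\le m_j+R/2$. Lemma~\ref{le:cousin} with $\xi_j=x_j$ gives functions $v_j$ in $U_j\subset S_j$ such that $v_j-v_{j-1}=\phi_j$ and $|v_j|\lesssim w_\gamma$. In $U_j$, define
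$$
(F_1,F_2)=\begin{cases}(F/a-dv_j,\ av_j),&j\text{ even},\\(-dv_j,\ F/d+av_j),&j\text{ odd}.\end{cases}
$$
These definitions agree on the overlaps by the choice of $\phi_j$. The identity and the estimate hold in each $U_j$.
\end{proof}

\noindent\emph{Proof of} Proposition~\ref{pr:main}. Consider the degrees
$$
\alpha_1=\Bigl(\theta,\frac1{p_1}\Bigr),\qquad\alpha_2=\Bigl(1-\theta,\frac1{p_2}\Bigr),\qquad\beta=\Bigl(\frac{\min\{\theta,1-\theta\}}2,\,0\Bigr).
$$
Fix $R$ so large that Lemmas~\ref{le:cousin}--\ref{le:division} apply to the degrees $\alpha_1-\beta$, $\alpha_2-\beta$, $\beta$ and $2\beta$. This determines $L$, and from now on all constants depend only on $p_1$, $p_2$ and $\theta$. Write $X=X_{\alpha_1+\alpha_2}$. By Lemma~\ref{le:W}(iv), the function $F_0(z)=f(e^z)$ satisfies $\|F_0\|_X\le C_2$.

By Lemma~\ref{le:large}, choose $a\in X_{\alpha_1-\beta}$ and $b\in X_\beta$ large on the even strips, and $c\in X_\beta$ and $d\in X_{\alpha_2-\beta}$ large on the odd strips. Given $F\in X$, Lemma~\ref{le:division} with $\gamma=2\beta$ gives $F=aF_1+dF_2$, where $F_1\in X_{\alpha_2+\beta}$ and $F_2\in X_{\alpha_1+\beta}$. Apply the lemma again, with the pair $b,c$, to $F_1$ and $F_2$, taking $\gamma=\alpha_2-\beta$ and $\gamma=\alpha_1-\beta$, respectively. We obtain bounded linear operators $T_1,T_2:X\to X_{\alpha_2}$ and $T_3,T_4:X\to X_{\alpha_1}$ such that
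$$
F=ab\,T_1F+ac\,T_2F+bd\,T_3F+cd\,T_4F,\quad F\in X.
$$
Since $(ab)(cd)=(ac)(bd)$, it follows that
\begin{equation}\label{eq:quad}
(ab+T_4F)(cd+T_1F)+(ac-T_3F)(T_2F-bd)=F+Q(F),
\end{equation}
where $Q(F)=(T_1F)(T_4F)-(T_2F)(T_3F)$. The map $Q:X\to X$ satisfies $Q(0)=0$ and
$$
\|Q(F)-Q(G)\|_X\le C_3(\|F\|_X+\|G\|_X)\|F-G\|_X.
$$
Let $\eta=(8C_2C_3)^{-1}$. Then $F\mapsto\eta F_0-Q(F)$ maps the closed ball of radius $(4C_3)^{-1}$ in $X$ into itself and is a contraction there. Its fixed point $F$ satisfies $F+Q(F)=\eta F_0$. Dividing \eqref{eq:quad} by $\eta$, we get
$$
F_0=G_1H_1+G_2H_2,\qquad\|G_j\|_{\alpha_1}+\|H_j\|_{\alpha_2}\lesssim1.
$$
The functions $G_j$ and $H_j$ are periodic, and they are bounded for $x<x_1$. Hence $G_j(z)=g_j(e^z)$ and $H_j(z)=h_j(e^z)$, where $g_j$ and $h_j$ are analytic in $\{|z|<e^{x^*}\}$. Lemma~\ref{le:W}(i) and $\Phi\le\vp$ give the required bounds for their integral means.\hfill$\Box$

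\medskip

\noindent\emph{Proof of} Theorem~\ref{th:means}. We may assume that $f\not\equiv0$. For $0<\e<1$, apply Proposition~\ref{pr:main} with $x_*=-\log2$, $x^*=0$ and
$$
\vp(x)=\log M_p\bigl(\max\{e^x,\tfrac12\},f\bigr)+\e\max\Bigl\{\frac1{|x|}-2,\,0\Bigr\}.
$$
This function is convex by Hardy's theorem, is constant on $(-\infty,x_*]$ and satisfies (a). Condition (b) holds because $\log2<1$. The resulting factors are locally bounded in $\D$, uniformly in $\e$. Let $\e\to0$ and use Montel's theorem.\hfill$\Box$

\medskip

\noindent\emph{Proof of} Theorem~\ref{th:two}. Theorem~\ref{th:means} with $\theta=p/p_1$ gives
$$
M_{p_1}^{p_1}(r,g_j)+M_{p_2}^{p_2}(r,h_j)\le CM_p^p(r,f),\quad\tfrac12\le r<1.
$$
It remains to integrate, and to note that for each analytic $g$ and $0<q<\infty$,
$$
\int_0^{1/2}M_q^q(r,g)\,2r\om(r)\,dr\le\widehat\om(0)M_q^q(\tfrac12,g)\le\frac{\widehat\om(0)}{\widehat\om(1/2)}\int_{1/2}^1M_q^q(r,g)\,2r\om(r)\,dr,
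$$
because the integral means are non-decreasing.\hfill$\Box$

\section{Applications and further comments}\label{sec:appl}

\subsection{Hankel forms}

A linear functional $\mathcal L$ on the polynomials induces the Hankel form $(g,h)\mapsto\mathcal L(gh)$. For doubling weights such forms are studied in \cite{KR,DRWW}. Theorem~\ref{th:two} identifies the bounded ones for every radial weight.

\begin{corollary}\label{co:hankel}
Let $\om$ be a radial weight, let $0<p,p_1,p_2<\infty$ satisfy \eqref{eq:exponents}, and let $\mathcal L$ be a linear functional on the polynomials. Then
$$
\sup_{g,h}\frac{|\mathcal L(gh)|}{\|g\|_{A^{p_1}_\om}\|h\|_{A^{p_2}_\om}}\asymp\sup_f\frac{|\mathcal L(f)|}{\|f\|_{A^p_\om}},
$$
where the suprema are over non-zero polynomials. In particular, each bounded Hankel form on $A^2_\om\times A^2_\om$ can be written as $\int_\D gh\,\overline b\,\om\,dA$ with $b\in L^\infty(\D)$.
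\end{corollary}

\begin{proof}
H\"older's inequality gives one estimate. Suppose that the left-hand side equals $M<\infty$. Then $\{\mathcal L(z^n)\}$ is bounded, so $\mathcal L$ extends by Taylor series to the functions analytic on $\overline\D$, and the bound $M$ remains valid for them. Let $f$ be a polynomial, decompose it by Theorem~\ref{th:two}, and write $f_r(z)=f(rz)$. Dilations do not increase the norms, so
$$
|\mathcal L(f_r)|\le M\sum_{j=1}^2\|(g_j)_r\|_{A^{p_1}_\om}\|(h_j)_r\|_{A^{p_2}_\om}\lesssim M\|f\|_{A^p_\om},\quad0<r<1.
$$
Now let $r\to1^-$. The last assertion follows from the case $p=1$, $p_1=p_2=2$ and the Hahn--Banach theorem.
\end{proof}

\subsection{Mixed norm spaces}

For $0<p\le\infty$ and $0<q<\infty$, let $A^{p,q}_\om$ be the space of analytic functions with $\int_0^1M_p^q(r,f)\om(r)\,dr<\infty$. The parameter $\theta$ in Theorem~\ref{th:means} is independent of the exponents, so the two indices can be split separately. If \eqref{eq:exponents} holds and $\frac1q=\frac1{q_1}+\frac1{q_2}$ with $0<q_1,q_2<\infty$, the choice $\theta=q/q_1$ gives
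$$
A^{p,q}_\om=A^{p_1,q_1}_\om\cdot A^{p_2,q_2}_\om+A^{p_1,q_1}_\om\cdot A^{p_2,q_2}_\om
$$
for every radial weight $\om$.

\subsection{Fock and Paley--Wiener spaces}

The Fock space $\mathcal F^p_\alpha$ consists of the entire functions $f$ with $f(z)e^{-\alpha|z|^2/2}\in L^p(\C,dA)$. The Paley--Wiener space $PW^p_\sigma$ consists of the entire functions of exponential type at most $\sigma$ that belong to $L^p(\R)$. We use two standard estimates, for which see \cite{Zhu} and \cite{Boas}:
\begin{align}
|f(z)|^pe^{-p\alpha|z|^2/2}&\lesssim\int_{|\zeta-z|<1}|f(\zeta)|^pe^{-p\alpha|\zeta|^2/2}\,dA(\zeta),\quad f\text{ entire},\label{eq:fock}\\
\int_\R|F(x+iy)|^p\,dx&\le e^{p\sigma|y|}\|F\|_p^p,\quad F\in PW^p_\sigma.\label{eq:PP}
\end{align}

\begin{theorem}\label{th:fock}
Let $0<p,p_1,p_2<\infty$ satisfy \eqref{eq:exponents}, and let $\alpha,\beta,\sigma>0$.
\begin{itemize}
\item[\rm(i)] The functions in $PW^p_\sigma$ that belong to $PW^{p_1}_N\cdot PW^{p_2}_N$ for some $N$ form a set of the first category in $PW^p_\sigma$.
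\item[\rm(ii)] The set $\mathcal F^{p_1}_\alpha\cdot\mathcal F^{p_2}_\beta$ is of the first category in $\mathcal F^p_{\alpha+\beta}$.
\item[\rm(iii)] If $p_1\alpha=p_2\beta$, then $\mathcal F^p_{\alpha+\beta}=\mathcal F^{p_1}_\alpha\cdot\mathcal F^{p_2}_\beta+\mathcal F^{p_1}_\alpha\cdot\mathcal F^{p_2}_\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
(i). Let $\B_N$ be the set of products $GH$, where $G\in PW^{p_1}_N$ and $H\in PW^{p_2}_N$ have norms at most $N$. This set is invariant under real translations. By \eqref{eq:PP} and Montel's theorem, it is closed under locally uniform convergence, so its intersection with $PW^p_\sigma$ is closed. Suppose that it contains the ball in $PW^p_\sigma$ with center $F_0$ and radius $\e$. If $F\in PW^p_\sigma$ and $\|F\|_p<\e$, then $F_0(\cdot-a)+F\in\B_N$ for all real $a$. Letting $a\to\infty$, we get $F\in\B_N$. This contradicts Theorem~\ref{th:entire}.

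(ii). Let $\gamma=\alpha+\beta$, and let $\B_N$ be the set of products $gh$, where $g\in\mathcal F^{p_1}_\alpha$ and $h\in\mathcal F^{p_2}_\beta$ have norms at most $N$. It is closed under locally uniform convergence by \eqref{eq:fock}. It is also invariant under the group of isometries $f\mapsto f(z-a)e^{\gamma(az-a^2/2)}$, $a\in\R$, of $\mathcal F^p_\gamma$, and the orbit of each $f\in\mathcal F^p_\gamma$ tends to zero locally uniformly as $a\to\infty$. As in (i), if $\B_N$ has an interior point, then it contains a ball centered at the origin. In that case each $f\in\mathcal F^p_\gamma$ is a product $gh$ with $\|g\|_{\mathcal F^{p_1}_\alpha}\|h\|_{\mathcal F^{p_2}_\beta}\lesssim\|f\|_{\mathcal F^p_\gamma}$.

Apply this to $f(z)=F(z)e^{\gamma z^2/2}$, where $F\in PW^p_1$. Since $|f(z)|e^{-\gamma|z|^2/2}=|F(z)|e^{-\gamma y^2}$, \eqref{eq:PP} gives $\|f\|_{\mathcal F^p_\gamma}\lesssim\|F\|_p$. By \eqref{eq:fock}, the functions $G(z)=g(z)e^{-\alpha z^2/2}$ and $H(z)=h(z)e^{-\beta z^2/2}$ have order at most two and satisfy $\|G\|_{p_1}\|H\|_{p_2}\lesssim\|F\|_p$. As $F=GH$, this contradicts Theorem~\ref{th:entire}.

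(iii). After a dilation, all three spaces are defined by the measure $e^{-|z|^2}dA(z)$. Let $f$ have norm one, let $x_*\ge1$ and $x^*=\infty$, and define
$$
p\vp(x)=\max\bigl\{\log M_p^p(e^x,f),\,e^{2x}-3x\bigr\},\quad x\ge x_*,
$$
with $\vp$ constant on $(-\infty,x_*]$. This function is convex, and $p\vp(x)=e^{2x}+O(x)$ by \eqref{eq:fock}. Hence (a) in Proposition~\ref{pr:main} holds. Moreover, $\vp(x)-2\vp(x+\frac12)+\vp(x+1)>4L$ for all $x\ge x_*$ if $x_*$ is large enough, and then (b) holds as well. Since $\int_0^\infty e^{p\vp(\log r)-r^2}r\,dr<\infty$, the proposition with $\theta=p/p_1$ gives the assertion.
\end{proof}

On the Fourier side, the case $p=1$, $p_1=p_2=2$ of (i) yields a continuous function on $\R$, with compact support and integrable Fourier transform, that is not the convolution of two compactly supported functions in $L^2(\R)$. This contrasts with Yulmukhametov's solution of the Ehrenpreis problem~\cite{Yul}, by which every function in $C_c^\infty(\R)$ is the convolution of two functions in $C_c^\infty(\R)$.

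\end{document}
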